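\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cJ}{\mathcal J}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[A short proof of trace formulas for complex potentials]
{A short proof of the trace formulas for half-line Schr\"odinger operators with complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Complex potentials, trace formulas, Jost function}

\begin{abstract}
We give a short proof of Korotyaev's trace formulas for the Schr\"odinger
operator on the half-line with a complex decaying potential. The formulas of all
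orders, together with the convergence of the integrals in them, come from
integrating the logarithm of the outer factor of the Jost function over a
semicircle. The higher formulas are obtained with one derivative of the
potential fewer than before. The same identity, on a semicircle of fixed radius,
bounds the eigenvalue sum and the singular measure.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $H=-\frac{d^2}{dx^2}+q$ act in $L^2(\R_+)$ with the Dirichlet condition at
zero. Throughout, $q\ne0$ is a complex potential such that
\begin{equation}\label{q}
\|q\|:=\int_0^\infty|q(x)|\,dx<\infty,\qquad
\|q\|_1:=\int_0^\infty x|q(x)|\,dx<\infty .
\end{equation}
We write the eigenvalues of $H$ outside $[0,\infty)$ as $k_n^2$, where
$k_n\in\C_+=\{\Im k>0\}$, and repeat them according to algebraic multiplicity.
There may be infinitely many of them. Trace formulas connect the power sums of
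the $k_n$ with the potential and with the Jost function on the real line.

The following earlier results are closest to this note.

$\bullet$ For real $q$ the formulas are due to Buslaev and Faddeev \cite{BF60}.
Their method is contour integration; see \cite{DU11} for a modern account.

$\bullet$ For complex $q$, Safronov \cite{S10} estimated $\sum\Im k_n$ by
removing a Blaschke product and integrating around the half-disc of radius
$2\|q\|$. Sharper bounds are given by Golinskii and Stepanenko \cite{GS23}.

$\bullet$ Korotyaev \cite{K18} proved the full series of trace formulas for
complex $q$. They contain an additional term, the singular measure of the Jost
function. His method is also used on $\R^3$ in \cite{K17} and on the line in
\cite{K19}.

Our aim is a simpler proof of the main result of \cite{K18}, Theorem 1.4 there.
The original proof expands the Cauchy integral $M$ of $\log|\psi|$ at infinity,
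where $\psi$ is the Jost function. For this one has to show first that certain
principal value integrals converge and that the Cauchy integral of the remainder
decays. This is done by splitting the remainder into an $L^s\cap L^\infty$ part
and the real part of a Fourier transform; see Lemma 4.2 and Theorem 4.4 of
\cite{K18}, which rest in part on \cite{K17}.

We argue in the opposite direction. The expansion of $M$ can be read off from the
factorization of $\psi$, and one integration over a semicircle identifies its
coefficients. Convergence of the principal values is then a conclusion, and no
information on the remainder is needed except its size.

The tools are classical. The semicircle is that of \cite{BF60,S10}, and
Lemma~\ref{arc} is a form of the Stieltjes inversion formula. For positive
measures, the passage from asymptotics to moments is the Hamburger--Nevanlinna
theorem \cite[Ch.~3]{A65}. Our contribution is to apply the contour argument to
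the outer factor. The semicircle then stays away from the zeros of $\psi$ and
from the singular measure, however complicated these may be.

\subsection{The Jost function and the Hardy spaces}
Let $f_+(x,k)$ be the solution of $-f''+qf=k^2f$ with $e^{-ikx}f_+(x,k)\to1$ as
$x\to\infty$, and let $\psi(k)=f_+(0,k)$. The zeros of $\psi$ in $\C_+$ are the
numbers $k_n$. By Lemma~\ref{jost} below, $\psi$ is bounded and analytic in
$\C_+$, continuous in $\overline{\C}_+$, and
\[
|\psi(k)-1|<1\qquad\text{for}\quad |k|\ge r:=\tfrac32\|q\|.
\]
In this region $\log\psi$ denotes the principal branch. We put
$h(t)=\log|\psi(t)|$ for $t\in\R$. The next statement fixes the notation. It is
the standard factorization of a bounded analytic function, normalized at
infinity as in \cite{K18}.

\begin{proposition}\label{fact}
Let $q$ satisfy \eqref{q}. Then $\sum\Im k_n<\infty$, $h\in L^1_{\rm loc}(\R)$,
and $\psi=Be^{-iK}e^{iM}$ in $\C_+$, where
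\begin{equation}\label{BKM}
B(k)=\prod_n\frac{k-k_n}{k-\overline{k}_n},\qquad
K(k)=\frac1\pi\int_\R\frac{d\nu(t)}{k-t},\qquad
M(k)=\frac1\pi\int_\R\frac{h(t)\,dt}{k-t},
\end{equation}
and $\nu\ge0$ is a finite singular measure supported by the real zeros of $\psi$.
The real numbers
\[
B_j=2\sum_n\Im (k_n^{j+1}),\qquad K_j=\frac1\pi\int_\R t^j\,d\nu(t),\qquad
A_j=\frac{B_j}{j+1}+K_j
\]
satisfy $|A_j|\le A_0r^j$ for all $j\ge0$, and
\begin{equation}\label{M}
M(k)=-i\log\psi(k)+\sum_{j\ge0}\frac{A_j}{k^{j+1}},\qquad k\in\C_+,\quad |k|>r.
\end{equation}
\end{proposition}

\subsection{Trace formulas and estimates}
For an integer $m\ge0$, let $W_m$ be the set of potentials which satisfy
\eqref{q} and belong to the Sobolev space $W^{m,1}(\R_+)$. Thus $q\in W_0$ means
just \eqref{q}. For $q\in W_m$, Lemma~\ref{jost} gives
\begin{equation}\label{as}
-i\log\psi(k)=\sum_{j=0}^m\frac{Q_j}{k^{j+1}}+o(|k|^{-m-1})\qquad\text{as }|k|\to\infty,
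\end{equation}
uniformly in $\overline{\C}_+$. The first coefficients are
\begin{equation}\label{Q}
Q_0=\frac12\int_0^\infty q\,dx,\qquad Q_1=-\frac i4\,q(0),\qquad
Q_2=\frac18\Big(q'(0)+\int_0^\infty q^2\,dx\Big).
\end{equation}
For $j=0,\dots,m$ we set $I_j=\Im Q_j$ and
\begin{equation}\label{J}
h_{j-1}(t)=t^jh(t)+\sum_{0\le l<j}I_l\,t^{j-1-l},\qquad
\cJ_j=\lim_{R\to\infty}\frac1\pi\int_{-R}^Rh_{j-1}(t)\,dt .
\end{equation}

\begin{theorem}[Trace formulas]\label{main}
Let $q\in W_m$, $m\ge0$. Then the limits $\cJ_0,\dots,\cJ_m$ exist and
\begin{equation}\label{tr}
\frac{B_j}{j+1}+K_j+\Re Q_j=\cJ_j,\qquad j=0,\dots,m.
\end{equation}
Moreover, uniformly in $\C_+$,
\begin{equation}\label{Mas}
M(k)=\sum_{j=0}^m\frac{\cJ_j+iI_j}{k^{j+1}}+o(|k|^{-m-1})\qquad\text{as }|k|\to\infty .
\end{equation}
In particular, for every $q$ satisfying \eqref{q},
\[
2\sum_n\Im k_n+\frac{\nu(\R)}\pi+\frac12\int_0^\infty\Re q\,dx
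={\rm v.p.}\,\frac1\pi\int_\R\log|\psi(t)|\,dt,
\]
and for $q\in W_1$ we have $\frac12B_1+K_1+\frac14\Im q(0)=\cJ_1$.
\end{theorem}

\noindent{\bf Remark.} This contains Theorem 1.4 of \cite{K18}. There the case
$m\ge1$ is stated for the smaller class $W_{m+1}$, and \eqref{Mas} is stated for
$\Im k\to\infty$.

\medskip

The same argument gives the estimate which accompanies the trace formulas in
\cite{K18}. We write $\log^+s=\max\{0,\log s\}$.

\begin{theorem}[Estimates]\label{est}
If $q$ satisfies \eqref{q}, then
\begin{equation}\label{e}
B_0+\frac{\nu(\R)}\pi\le\frac2\pi\,\|q\|\,\big(5+\log^+\|q\|_1\big).
\end{equation}
\end{theorem}

\noindent{\bf Remark.} Let
$\mathcal I=\frac1\pi\int_0^\infty\Re q(x)\,{\rm Si}(2x\|q\|)\,dx$, where
${\rm Si}(s)=\int_0^s\frac{\sin t}t\,dt$. Since $|{\rm Si}|<2$ and
$a\log^+b\le b+a\log^+a$ for $a,b>0$, the bound \eqref{e} implies
\[
B_0+\frac{\nu(\R)}\pi+\mathcal I\le\frac2\pi\Big(\|q\|_1+\|q\|\big(6+\log^+\|q\|\big)\Big).
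\]
This is Theorem 1.5 of \cite{K18}, with $6$ in place of $e^2+(e^4+1)/4$.

\medskip

Section 2 proves the standard properties of $\psi$, including \eqref{as}.
Section 3 contains the new argument. In Section 4 we deduce
Proposition~\ref{fact} from the textbook factorization theorem, which is also
what defines $\nu$.

\section{Fundamental solutions}

The iteration and the recursion below are well known; see, e.g.,
\cite{M86}. We include the proof in order to have \eqref{as} for complex $q$
with exactly $m$ derivatives.

\begin{lemma}\label{jost}
{\rm i)} Let $q$ satisfy \eqref{q}. Then $\psi$ is analytic in $\C_+$, continuous
in $\overline{\C}_+$, and
\begin{equation}\label{om}
|\psi(k)-1|\le e^{\omega(k)}-1,\qquad \omega(k)=\min\{\|q\|_1,\ \|q\|/|k|\}.
\end{equation}
In particular, $h\le\omega$ on $\R$, and $h(t)=O(1/|t|)$ as $t\to\pm\infty$.

{\rm ii)} If $q\in W_m$, then \eqref{as} holds, with the first coefficients given
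by \eqref{Q}.
\end{lemma}

\begin{proof}
i) Put $z=2ik$ and
\[
G(t)=\frac{e^{zt}-1}z,\qquad (Sg)(x)=\int_x^\infty G(t-x)g(t)\,dt,\qquad Tg=S(qg).
\]
The function $y=e^{-ikx}f_+$ is the bounded solution of the Volterra equation
$y=1+Ty$. We have $|G(t)|\le\min\{t,1/|k|\}$ for $t\ge0$ and
$k\in\overline{\C}_+$. Since $T^n$ is an integral over $x<t_1<\dots<t_n$, its norm
on bounded functions is at most $\omega^n/n!$. Hence
$\|(I-T)^{-1}-I\|\le e^\omega-1$, and $\psi=\sum_{n\ge0}(T^n1)(0)$ converges
uniformly in $\overline{\C}_+$. Each term is analytic in $\C_+$ and continuous in
$\overline{\C}_+$, so i) follows.

ii) Starting from $a_0=1$ and $b_1=q$, define
\[
a_n(x)=-\int_x^\infty b_n\,dt\quad(1\le n\le m+1),\qquad
b_{n+1}=qa_n-b_n'\quad(1\le n\le m).
\]
By induction, $b_n\in W^{m+1-n,1}$, and $a_n$ is bounded together with its
derivatives up to order $m+1-n$. For $1\le n\le m$, integration by parts with
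$G'=1+zG$ gives $Sb_n'=a_n-zSb_n$. Therefore $(I-T)a_n=zSb_n-Sb_{n+1}$, while
$(I-T)a_0=1-Sb_1$. We multiply by $z^{-n}$ and add. The sum telescopes to
$1-z^{-m}Sb_{m+1}$, whence
\[
y=\sum_{n=0}^ma_nz^{-n}+z^{-m}(I-T)^{-1}Sb_{m+1}.
\]
Both $\|Sb_{m+1}\|_\infty$ and $\|(I-T)^{-1}-I\|$ are $O(1/|k|)$. Also
\[
z\,(Sb_{m+1})(0)=a_{m+1}(0)+\int_0^\infty e^{zt}b_{m+1}(t)\,dt=a_{m+1}(0)+o(1)
\]
uniformly in $\Re z\le0$, by the Riemann--Lebesgue lemma (approximate $b_{m+1}$ in
$L^1$ by step functions). Thus
$\psi=\sum_{n=0}^{m+1}a_n(0)z^{-n}+o(|k|^{-m-1})$, and taking the logarithm gives
\eqref{as}.

Finally, the recursion yields $a_2=\frac12a_1^2-q$ and
$a_3=\frac16a_1^3-qa_1+q'+\int_x^\infty q^2dt$. So the coefficients of
$z^{-1},z^{-2},z^{-3}$ in $\log\psi$ are $-\int_0^\infty q\,dx$, $-q(0)$ and
$q'(0)+\int_0^\infty q^2dx$. This is \eqref{Q}.
\end{proof}

\section{Proof of main theorems}

Let $\Gamma_R$ be the semicircle $k=Re^{i\theta}$, $0<\theta<\pi$, oriented from
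$R$ to $-R$.

\begin{lemma}\label{arc}
For every $R>r$ and every integer $j\ge0$,
\begin{equation}\label{key}
\Im\int_{\Gamma_R}k^jM(k)\,dk=\int_{-R}^Rt^jh(t)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Fix a real $t\ne\pm R$. The polynomial $(k^j-t^j)/(k-t)$ has real coefficients
and $\Gamma_R$ has real endpoints, so the integral of this polynomial over
$\Gamma_R$ is real. The increment of $\arg(k-t)$ along $\Gamma_R$ is $\pi$ if
$|t|<R$ and $0$ if $|t|>R$. Hence
\[
\frac1\pi\Im\int_{\Gamma_R}\frac{k^j\,dk}{k-t}
=\frac{t^j}\pi\Im\int_{\Gamma_R}\frac{dk}{k-t}
=\begin{cases}t^j,&|t|<R,\\ 0,&|t|>R.\end{cases}
\]
Multiplying by the real function $h(t)$ and integrating in $t$, we get
\eqref{key}. To justify Fubini's theorem, note that
$\int_{\Gamma_R}|k-t|^{-1}|dk|$ is $O(1/|t|)$ at infinity and is continuous in
$t$ apart from logarithmic singularities at $\pm R$. The function $h$ is locally
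integrable, bounded near $\pm R$, and $O(1/|t|)$ at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{M} and \eqref{as}, uniformly in $\C_+$,
\begin{equation}\label{c}
M(k)=\sum_{l=0}^m\frac{c_l}{k^{l+1}}+o(|k|^{-m-1}),\qquad c_l=A_l+Q_l .
\end{equation}
Since $A_l$ is real, $\Im c_l=I_l$. Fix $j\le m$. Then
\[
k^jM(k)=p(k)+\frac{c_j}k+o(1/|k|),\qquad p(k)=\sum_{0\le l<j}c_l\,k^{j-1-l}.
\]
As $p$ is a polynomial and $\Gamma_R$ has length $\pi R$, we obtain
\[
\int_{\Gamma_R}k^jM(k)\,dk=-\int_{-R}^Rp(t)\,dt+i\pi c_j+o(1),\qquad R\to\infty .
\]
Take imaginary parts and use \eqref{key}. Since $t^jh(t)+\Im p(t)=h_{j-1}(t)$, the
result is
\[
\int_{-R}^Rh_{j-1}(t)\,dt=\pi\Re c_j+o(1).
\]
Thus $\cJ_j$ exists and equals $\Re c_j=A_j+\Re Q_j$, which is \eqref{tr}. Now
$c_j=\cJ_j+iI_j$, so \eqref{c} is \eqref{Mas}. The particular cases follow from
\eqref{Q}.
\end{proof}

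\begin{proof}[Proof of Theorem \ref{est}]
Take $R=2\|q\|$ and $j=0$ in \eqref{key}, and substitute \eqref{M}. The integrals
$\int_{\Gamma_R}k^{-l-1}dk$ are real for $l\ge1$, so
\[
\pi A_0=\int_{-R}^Rh(t)\,dt+\Re\int_{\Gamma_R}\log\psi(k)\,dk .
\]
On $\Gamma_R$, \eqref{om} gives $|\log\psi|\le-\log(2-\sqrt e)<1.05$. With
$b=\max\{1,\|q\|_1\}$ and $t=\|q\|s$, the bound $h\le\omega$ gives
\[
\int_{-R}^Rh(t)\,dt\le2\|q\|\int_0^2\min\{b,1/s\}\,ds=2\|q\|\,(1+\log2+\log b).
\]
Since $1+\log2+1.05\pi<5$, we arrive at \eqref{e}.
\end{proof}

\section{Analytic functions in the upper half-plane}

We use the classical inner--outer factorization, see \cite[Ch.~II]{G81} or
\cite[Ch.~VI]{Ko98}, in the following form.

\medskip

{\it Let $f\not\equiv0$ be bounded and analytic in $\C_+$, with zeros $k_n$. Then
$\sum\frac{\Im k_n}{1+|k_n|^2}$ and $\int_\R\frac{|\log|f(t)||}{1+t^2}dt$ are
finite, and
\begin{equation}\label{can}
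f(k)=ce^{iak}\prod_n\Big(\varepsilon_n\frac{k-k_n}{k-\overline{k}_n}\Big)
\exp\Big[\frac i\pi\int_\R\Big(\frac1{k-t}+\frac t{1+t^2}\Big)
\big(\log|f(t)|\,dt-d\nu(t)\big)\Big].
\end{equation}
Here $|c|=|\varepsilon_n|=1$, $a\ge0$, and $\nu\ge0$ is a uniquely determined
singular measure with $\int_\R\frac{d\nu(t)}{1+t^2}<\infty$.}

\begin{proof}[Proof of Proposition \ref{fact}]
Apply this to $f=\psi$. Then $h\in L^1_{\rm loc}(\R)$, and $\sum\Im k_n<\infty$
because $|k_n|<r$. Taking moduli in \eqref{can} and using $h\le\|q\|_1$, we get for
$u\in\R$, $v>0$
\[
\log|\psi(u+iv)|\le\|q\|_1-\frac1\pi\int_\R\frac{v\,d\nu(t)}{(t-u)^2+v^2}
\le\|q\|_1-\frac{\nu([u-v,u+v])}{2\pi v}.
\]
Near a real point at which $\psi\ne0$, the left side is bounded below. So $\nu$
has a bounded density there and, being singular, vanishes there. Hence $\nu$ is
supported by the real zeros of $\psi$, which lie in $[-r,r]$, and $\nu$ is finite.

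Since also $h(t)=O(1/|t|)$, the product and both integrals in \eqref{BKM} converge
absolutely. The factors $\varepsilon_n$ and the term $t/(1+t^2)$ therefore only
change the unimodular constant $c$, and $\psi=ce^{iak}Be^{-iK}e^{iM}$. For $k=iv$,
$v\to\infty$, we have $\psi,B\to1$ and $K,M\to0$ by dominated convergence. Thus
$a=0$ and $c=1$.

For $|k|>r$ and $|t|\le r$,
\[
\frac{k-k_n}{k-\overline{k}_n}
=\exp\Big(-i\sum_{j\ge0}\frac{2\Im (k_n^{j+1})}{(j+1)k^{j+1}}\Big),\qquad
\frac1{k-t}=\sum_{j\ge0}\frac{t^j}{k^{j+1}} .
\]
The inequality $|\Im (k_n^{j+1})|\le(j+1)r^j\Im k_n$ allows us to sum over $n$ and
shows that $|A_j|\le A_0r^j$. We obtain
$Be^{-iK}=\exp(-i\sum_jA_jk^{-j-1})$. So the two sides of \eqref{M} differ by a
constant in $2\pi\mathbb Z$ on the connected set $\{k\in\C_+:|k|>r\}$. Both tend
to zero as $k=iv\to i\infty$, and the constant is zero.
\end{proof}

\end{document}
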